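\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{problem}{Problem}

\def\N{{\mathbb{N}}}
\def\MA{{\mathbb{A}}}
\def\T{{\mathcal{T}}}
\DeclareMathOperator{\tr}{tr}

\title{Equations and elementary equivalence\\ in free associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that over a free associative algebra with an arbitrary ground field every system of equations in one unknown is equivalent to a finite subsystem. The same holds for linear systems in any finite number of unknowns and, more generally, for triangular systems with additional unknowns that occur linearly. The results extend to solutions in non-commutative power series and to group algebras of free groups. The main step shows that a non-zero algebraic series of bounded complexity cannot be an identity of arbitrarily large matrices. We also prove that a finitely generated or para-free algebra which is elementarily equivalent to a non-commutative free associative algebra of finite rank over an infinite field is free.
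\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we take up the three problems with which Kharlampovich and Myasnikov conclude their work \cite{KM} on the first-order theory of the free associative algebra $\MA_K(X)$ with basis $X$ over a field $K$.

The first problem asks whether $\MA_K(X)$ is equationally Noetherian, that is, whether every system of equations with coefficients in finitely many unknowns has the same solutions as one of its finite subsystems. The question was also raised by Plotkin \cite[Problem 4]{Plotkin}, who expected a negative answer, and by Daniyarova, Myasnikov and Remeslennikov \cite[Problem 7.7]{DMR}. Free groups and free monoids have this property \cite{Guba,AL}. For them it follows from Hilbert's basis theorem by way of a faithful matrix representation. A free algebra of rank at least two has no such representation, since it satisfies no polynomial identity. The closest earlier results known to us are due to Sela \cite{Sela} and concern monomial equations, in which two products are equated. He proved the chain condition for homogeneous solutions of homogeneous monomial systems, and he analyzed monomial equations in one unknown under restrictions on the leading terms of the coefficients.

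We solve the problem for arbitrary equations in one unknown and for arbitrary linear systems, in every characteristic (Corollary \ref{co:main}). Both are cases of Theorem \ref{th:main}. There one group of unknowns ranges over tuples in which each entry is a root of a non-trivial equation of bounded degree over the preceding entries, and the remaining unknowns occur linearly. We do not settle the problem for general non-linear systems in several unknowns. Section \ref{se:open} explains where the argument stops.

Our substitute for a faithful matrix representation is a representation by infinite block triangular matrices with independent generic blocks of a fixed size on the diagonal. If the Jacobian of a system is invertible on the diagonal, then a solution is determined by its diagonal. Each further equation then becomes a family of commutative conditions on the diagonal blocks, and Cohen's theorem on symmetric ideals \cite{Cohen,HS} takes the place of Hilbert's. The difficulty is that the Jacobians of a sequence of solutions might be identities of larger and larger matrices. Proposition \ref{pr:key} removes this difficulty. It also shows that the roots of a non-trivial equation in one unknown, whatever their degrees, are distinguished by matrices of one fixed size (Theorem \ref{th:size}).

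Several ingredients are classical. Triangular representations of free algebras go back to Lewin \cite{Lewin}. They underlie the calculus of non-commutative functions \cite{KV} and its implicit function theorems \cite{AK}. Lemma \ref{le:division} is Amitsur's argument \cite{Amitsur} on generic matrices, applied to tensor products.

The other two problems concern elementary classification. It is proved in \cite{KM} that, for infinite $K$ and finite $X$, a ring elementarily equivalent to $\MA_K(X)$ is free provided that it has a Noetherian proper centralizer. The second problem was posed in order to remove this hypothesis for finitely generated algebras. We remove it directly (Theorem \ref{th:classification}), without deciding that problem. The third asks which para-free algebras are elementarily equivalent to the free non-unitary algebra. We show that they are all free (Corollary \ref{co:parafree}). These two results are short deductions from \cite{KM} and are independent of the rest of the paper.

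\section{Preliminaries}

Unless we say otherwise, $K$ is an arbitrary field, $X$ is a finite non-empty set, and $R=K\langle\langle X\rangle\rangle$ is the algebra of non-commutative formal power series. An equation in unknowns $Y=(Y_1,\ldots,Y_t)$ is an element $f$ of the free algebra $K\langle X,Y\rangle$. Its value at $y\in R^t$ is written $f(y)$.

\subsection{Generalized polynomials}

For a $K$-algebra $B$ we identify the free product $B*K[Z]$ with $\bigoplus_{\nu\geq0}B^{\otimes(\nu+1)}$, so that $c_0Zc_1\cdots Zc_\nu$ corresponds to $c_0\otimes\cdots\otimes c_\nu$. For a tensor $c=\sum c_0\otimes\cdots\otimes c_\nu$ put
$$c[v_1,\ldots,v_\nu]=\sum c_0v_1c_1\cdots v_\nu c_\nu .$$
Every $f\in B*K[Z]$ has a Taylor expansion in a new variable $V$,
\begin{equation}\label{eq:taylor}
f(Z+V)=\sum_{\nu\geq0}f^{[\nu]}[V,\ldots,V],\qquad f^{[\nu]}\in(B*K[Z])^{\otimes(\nu+1)} .
\end{equation}
We write $\partial f=f^{[1]}$. When there are several unknowns, $\partial_if$ is the derivative with respect to the $i$-th one. The following holds in every characteristic.

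\begin{lemma}\label{le:derivative}
Let $f\in B*K[Z]$ have degree $e\geq1$ in $Z$, and let $E$ be the space of elements of degree less than $e$. Then the following hold:
\begin{itemize}
\item[1)] $f^{[e]}$ is a non-zero element of $B^{\otimes(e+1)}$;
\item[2)] $\partial f$ is a non-zero element of $E\otimes E$.
\end{itemize}
\end{lemma}
\begin{proof}
The homogeneous component of $f$ of degree $e$ equals $f^{[e]}$. It also equals the component of $\partial f$ of bidegree $(0,e-1)$, which lies in $B\otimes B^{\otimes e}$.
\end{proof}

\begin{definition}
A tuple $z=(z_1,\ldots,z_k)\in R^k$ is {\em $d$-algebraic} if for each $i$ there is $f_i\in K\langle X,Z_1,\ldots,Z_i\rangle$ of total degree at most $d$ such that
$$f_i(z_1,\ldots,z_i)=0,\qquad f_i(z_1,\ldots,z_{i-1},Z_i)\neq0\ \text{ in }R*K[Z_i].$$
The set of all $d$-algebraic tuples in $R^k$ is denoted by $\Omega_{k,d}$.
\end{definition}

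The polynomials $f_i$ may depend on $z$. The degrees of the entries $z_i$ are not restricted. For example, $z_i$ may be any series commuting with a non-scalar element $g(z_1,\ldots,z_{i-1})$, where $\deg g<d$.

\subsection{Ultrapowers}

Fix a non-principal ultrafilter $\omega$ on $\N$. The words ``for almost all $n$'' refer to $\omega$. The ultrapower $V^\omega$ of a $K$-space $V$ is a space over the field $K^\omega$. Finitely many of its vectors are independent over $K^\omega$ if and only if their $n$-th components are independent over $K$ for almost all $n$. Hence the natural map
\begin{equation}\label{eq:tensor}
V^\omega\otimes_{K^\omega}\cdots\otimes_{K^\omega}V^\omega\longrightarrow(V\otimes_K\cdots\otimes_KV)^\omega
\end{equation}
is injective.

An element $g\in K^\omega\langle X,Y\rangle$ is represented by a sequence of polynomials $g^{(n)}\in K\langle X,Y\rangle$ of bounded degree. If $y^{(n)}$ is a sequence of tuples, then $g(y^{(n)})$ stands for $g^{(n)}(y^{(n)})$. We use the same convention for tensors.

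\subsection{Symmetric ideals}

The following theorem goes back to Cohen \cite{Cohen}. In this form it is \cite[Theorem 1.1]{HS}.

\begin{theorem}\label{th:cohen}
Fix $N\in\N$, and let the permutations of $\N$ act on the commutative polynomial ring $K[p^a_1,\ldots,p^a_N\mid a\in\N]$ by permuting the upper indices. Then every invariant ideal is generated by the orbits of finitely many elements.
\end{theorem}

\section{Triangular representations}

\subsection{Basic facts}

Fix $m\geq1$. For $x\in X$ and $a=0,1,2,\ldots$ let $\xi^a_x$ and $\eta^a_x$ be $m\times m$ matrices whose entries are independent commuting variables. Here $a$ is an index, not an exponent. Let $L$ be the field of fractions of $\bigcup_aK[[\xi^0,\ldots,\xi^a]]$. A series $u\in R$ has a value $u(\xi^a)\in M_m(L)$, and we put
$$T_m=\{u\in R\mid u(\xi^0)=0\}.$$
Thus $u\in T_m$ if and only if every homogeneous component of $u$ vanishes on $m\times m$ matrices over all commutative $K$-algebras. Clearly $T_1\supseteq T_2\supseteq\cdots$.

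Let $\T$ be the ring of infinite upper triangular matrices $(v_{ab})_{0\leq a\leq b}$ with entries in $M_m(L[\eta])$. The {\em window} $[a,b]$ consists of the positions $(a',b')$ with $a\leq a'\leq b'\leq b$. Restriction to a window is a ring homomorphism.

For $x\in X$ define $\tau(x)\in\T$ by $\tau(x)_{aa}=\xi^a_x$ and $\tau(x)_{a,a+1}=\eta^a_x$, all other entries being zero. For a word $u$ one gets
\begin{equation}\label{eq:tau}
\tau(u)_{a,a+j}=\sum u_0(\xi^a)\,\eta^a_{x_1}\,u_1(\xi^{a+1})\cdots\eta^{a+j-1}_{x_j}\,u_j(\xi^{a+j}),
\end{equation}
where the sum is over all factorizations $u=u_0x_1u_1\cdots x_ju_j$ with $x_i\in X$. The right side has degree $|u|-j$ in $\xi$, so $\tau$ extends to a homomorphism $\tau:R\to\T$. Whether $\tau(u)_{a,a+j}$ vanishes does not depend on $a$. When an equation is evaluated in $\T$, each letter $x$ is replaced by $\tau(x)$.

\begin{lemma}\label{le:tau}
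The following hold:
\begin{itemize}
\item[1)] $\tau$ is injective;
\item[2)] if $u\in T_{(b-a+1)m}$, then $\tau(u)$ vanishes on the window $[a,b]$;
\item[3)] $T_{j+1}$ contains no non-zero polynomial of degree at most $j$.
\end{itemize}
\end{lemma}
\begin{proof}
Setting $\xi=0$ in (\ref{eq:tau}), we recover the component of $u$ of degree $j$ from $\tau(u)_{0j}$. This gives 1). The restriction of $\tau$ to $[a,b]$ is an evaluation at matrices of size $(b-a+1)m$, which gives 2). These two remarks for $m=1$ give 3).
\end{proof}

\subsection{Independent generic matrices}

Denote by $G_j\subseteq M_m(L)^{\otimes(j+1)}$ the $K$-algebra of all series
$$\sum\lambda_{u_0,\ldots,u_j}\,u_0(\xi^0)\otimes\cdots\otimes u_j(\xi^j),$$
where the $u_i$ run over all words and the coefficients lie in $K$. The tensor power is taken over $L$ and is identified with $M_{m^{j+1}}(L)$.

\begin{lemma}\label{le:division}
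Every non-zero element of $G_j$ is invertible in $M_m(L)^{\otimes(j+1)}$. Every matrix over $G_j$ has $L$-rank $rm^{j+1}$ for some integer $r$, and it has an $r\times r$ submatrix which is invertible over $L$. The same is true if some of the factors $M_m(L)$ are given the opposite multiplication.
\end{lemma}
\begin{proof}
It suffices to show that, after an extension of scalars, $G_j$ lies in a division subring of the matrix algebra.

Take variables $t_{a,1},\ldots,t_{a,m}$ for $0\leq a\leq j$. Form the skew polynomial ring $K(t)[s_0,\ldots,s_j]$ in which the $s_a$ commute with each other, and $s_a$ permutes $t_{a,1},\ldots,t_{a,m}$ cyclically and fixes the other variables. This is a domain which is finite over its center. Its ring of fractions $\Delta$ is therefore a division algebra. If $C$ is the center of $\Delta$, then $\Delta=\Delta_0\otimes_C\cdots\otimes_C\Delta_j$, where $\Delta_a$ is the cyclic algebra of degree $m$ generated by $s_a$ and the $t_{a,i}$.

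Over an algebraic closure $\bar C$ identify $\Delta_a\otimes_C\bar C$ with $M_m(\bar C)$. Choose a $C$-basis $e^a_1,\ldots,e^a_{m^2}$ of $\Delta_a$ and write $\xi^a_x=\sum_i\zeta^a_{x,i}e^a_i$. This is an invertible linear change of variables over $\bar C$, and it places $G_j$ inside $\Delta[[\zeta]]$. The latter is a domain and a finite free module over its central subring $C[[\zeta]]$. It becomes a division ring once the non-zero elements of $C[[\zeta]]$ are inverted.

For the last assertion apply transposition in the factors concerned. Transposed generic matrices are again generic.
\end{proof}

Rings of power series in disjoint sets of variables are linearly disjoint over $K$. So for $c=\sum c_0\otimes\cdots\otimes c_\nu\in R^{\otimes(\nu+1)}$ and distinct indices $a_0,\ldots,a_\nu$ we have
\begin{equation}\label{eq:disjoint}
\sum c_0(\xi^{a_0})\otimes\cdots\otimes c_\nu(\xi^{a_\nu})\neq0
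\iff c\neq0\ \text{ in }(R/T_m)^{\otimes(\nu+1)} .
\end{equation}
For $c\in R\otimes R$ and $a<b$ let $c_{ab}$ be the operator
$$c_{ab}:\ v\longmapsto\sum c_0(\xi^a)\,v\,c_1(\xi^b)$$
on $M_m(L)$, extended linearly to $M_m(L[\eta])$. By Lemma \ref{le:division} and (\ref{eq:disjoint}), {\em the operator $c_{ab}$ is invertible whenever $c\neq0$ in $(R/T_m)^{\otimes2}$}.

\begin{lemma}\label{le:span}
Let $u\in R$ and $j\geq1$, and suppose that $\tau(u)_{a,a+j}\neq0$. Regard this entry as a polynomial in the variables $\eta^a,\ldots,\eta^{a+j-1}$. Then its coefficients span $M_m(L)$ over $L$.
\end{lemma}
\begin{proof}
We may take $a=0$. By (\ref{eq:tau}),
$$\tau(u)_{0j}=\sum_{x_1,\ldots,x_j\in X}U_{x_1\ldots x_j}[\eta^0_{x_1},\ldots,\eta^{j-1}_{x_j}],\qquad U_{x_1\ldots x_j}\in G_j .$$
Different summands involve different monomials in $\eta$. Let $U=\sum u_0\otimes\cdots\otimes u_j$ be a non-zero one of these tensors, written as a finite sum with $u_i\in M_m(L)$.

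Suppose that a functional $v\mapsto\tr(pv)$ vanishes on all the coefficients. Then
$$\sum\tr\big((u_jpu_0)v_1u_1\cdots u_{j-1}v_j\big)=0\qquad\text{for all }v_1,\ldots,v_j\in M_m(L).$$
Taking matrix units for the $v_i$, we get $\sum u_jpu_0\otimes u_1\otimes\cdots\otimes u_{j-1}=0$. The algebra $M_m(L)^{op}\otimes M_m(L)^{\otimes j}$ acts on $M_m(L)^{\otimes j}$ by
$$(u_0\otimes\cdots\otimes u_j)(p_0\otimes\cdots\otimes p_{j-1})=u_jp_0u_0\otimes u_1p_1\otimes\cdots\otimes u_{j-1}p_{j-1},$$
and we have shown that $U$ annihilates $p\otimes1\otimes\cdots\otimes1$. By Lemma \ref{le:division} the element $U$ is invertible in this algebra. Hence $p=0$.
\end{proof}

\subsection{Implicit functions}

The next lemma is the only place where we use a chain condition. Its second part exchanges the quantifiers ``for every entry of every equation'' and ``for almost all $n$''.

\begin{lemma}\label{le:implicit}
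Let $y^{(n)}\in R^t$ be a sequence of tuples, and let $g_1,\ldots,g_s\in K^\omega\langle X,Y_1,\ldots,Y_t\rangle$, where $s\leq t$. Suppose that for almost all $n$ the series $g_i(y^{(n)})$ lie in $T_m$ and the operator
$$J^{(n)}=\big((\partial_{i'}g_i)(y^{(n)})_{01}\big)_{1\leq i,i'\leq s}$$
on $M_m(L)^s$ is invertible. Then the following hold.
\begin{itemize}
\item[1)] For each such $n$ the system $g_1=\cdots=g_s=0$ has a unique solution $\mathbf y\in\T^t$ with diagonal entries $y^{(n)}(\xi^a)$ and with arbitrarily prescribed entries of $\mathbf y_{s+1},\ldots,\mathbf y_t$ above the diagonal. The same is true on every window.
\item[2)] Adjoin new commuting variables $\theta$ to $L[\eta]$, and let $\mathbf y^{(n)}$ be the solution in which the prescribed entries are independent generic matrices in these variables. Let $\Sigma$ be a finite subset of $K^\omega\langle X,Y\rangle$ or an arbitrary subset of $K\langle X,Y\rangle$. Suppose that for each $f\in\Sigma$ and each $a\leq b$ one has $f(\mathbf y^{(n)})_{ab}=0$ for almost all $n$. Then for almost all $n$ the equalities $f(\mathbf y^{(n)})=0$, $f\in\Sigma$, hold simultaneously.
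\end{itemize}
\end{lemma}
\begin{proof}
The diagonal entries of $g_i(\mathbf y)$ vanish because $g_i(y^{(n)})\in T_m$. For $a<b$ one has
\begin{equation}\label{eq:recursion}
g_i(\mathbf y)_{ab}=\sum_{i'=1}^t(\partial_{i'}g_i)(y^{(n)})_{ab}\big((\mathbf y_{i'})_{ab}\big)+\cdots,
\end{equation}
where the omitted terms involve only $\xi$, $\eta$ and entries of $\mathbf y$ at the other positions of the window $[a,b]$. Permutations of the sets of variables $\xi^a$ are automorphisms of $L$. So $J^{(n)}$ remains invertible when $(0,1)$ is replaced by $(a,b)$. Induction on $b-a$ now proves 1), with or without the variables $\theta$.

To prove 2), let $\pi^a_n\in L^N$ be the following list: the entries of the matrices $\xi^a_x$ and $y^{(n)}_i(\xi^a)$, the coefficients of the $g_i^{(n)}$ and, if $\Sigma$ is finite, the coefficients of $f^{(n)}$ for $f\in\Sigma$. The length $N$ does not depend on $a$ or $n$. Put $\pi_n=(\pi^0_n,\pi^1_n,\ldots)$.

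Solve (\ref{eq:recursion}) by Cramer's rule. Fix $f\in\Sigma$, a position $(a,b)$, a scalar entry of that block, and a monomial in $\eta,\theta$. The corresponding coefficient of $f(\mathbf y^{(n)})_{ab}$ has the form
$$\Phi(\pi_n)/D(\pi_n),$$
where $\Phi$ and $D$ belong to the ring of Theorem \ref{th:cohen} and do not depend on $n$. The denominator is a product of determinants of the operators just inverted, so $D(\pi_n)\neq0$.

Let $I_n$ be the ideal of polynomials vanishing at $\pi_n$. It is invariant under permutations of the upper indices. Hence so is the ideal
$$I=\{\Phi\mid\Phi\in I_n\text{ for almost all }n\}.$$
By Theorem \ref{th:cohen} it is generated by the orbits of finitely many polynomials. These lie in $I_n$ for almost all $n$, and for such $n$ we have $I\subseteq I_n$. By hypothesis all the numerators $\Phi$ lie in $I$. This proves 2).
\end{proof}

\section{Algebraic tuples and matrix identities}

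Fix a sequence $z^{(n)}\in\Omega_{k,d}$. Put $F_i=K^\omega\langle X,Z_1,\ldots,Z_i\rangle$ and $F=F_k$. Consider the ideals
\begin{align*}
P&=\{g\in F\mid g(z^{(n)})=0\text{ for almost all }n\},\\
Q_m&=\{g\in F\mid g(z^{(n)})\in T_m\text{ for almost all }n\},\qquad Q=\bigcap_mQ_m .
\end{align*}
Then $P\subseteq Q$. An element of $Q\setminus P$ would take non-zero values which are identities of larger and larger matrices. Tensor powers of $F$ and of its quotients are taken over $K^\omega$.

\begin{lemma}\label{le:large}
Suppose that $c\in F^{\otimes\nu}$ is non-zero in $(F/Q)^{\otimes\nu}$. Then, for every sufficiently large $m$, the tensor $c(z^{(n)})$ is non-zero in $(R/T_m)^{\otimes\nu}$ for almost all $n$.
\end{lemma}
\begin{proof}
We have $c\in V^{\otimes\nu}$ for a finite-dimensional subspace $V$ of $F$. The subspaces $V\cap Q_m$ decrease, so they equal $V\cap Q$ for large $m$. For such $m$ the space $V/(V\cap Q)$ embeds in $(R/T_m)^\omega$. Now use the injectivity of (\ref{eq:tensor}).
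\end{proof}

\begin{prop}\label{pr:key}
In the notation above the following hold:
\begin{itemize}
\item[1)] $P=Q$;
\item[2)] there are $h_i\in P\cap F_i$, $1\leq i\leq k$, such that $\partial_ih_i\neq0$ in $(F/Q)^{\otimes2}$.
\end{itemize}
\end{prop}
\begin{proof}
We construct $h_i$ and prove that $P\cap F_i=Q\cap F_i$ by induction on $i$. By Lemma \ref{le:tau}, $Q\cap F_0=0$. Suppose that $h_1,\ldots,h_{i-1}$ are given and that $P\cap F_{i-1}=Q\cap F_{i-1}$. During this step we keep only the first $i$ entries of $z^{(n)}$.

\medskip
{\em Step 1. The choice of $h_i$.}
Put $B=F_{i-1}/(P\cap F_{i-1})$. The natural homomorphism
$$\varphi:B*K^\omega[Z_i]\longrightarrow F/Q$$
is injective on $B$ by the induction hypothesis. The $i$-th equations in the definition of $\Omega_{k,d}$ have bounded degree, so they represent an element $f\in P\cap F_i$. Its image $\bar f$ in $B*K^\omega[Z_i]$ is non-zero. Otherwise $f(z^{(n)}_1,\ldots,z^{(n)}_{i-1},Z_i)$ would vanish in $R*K[Z_i]$ for almost all $n$.

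Thus $\ker\varphi\neq0$. Choose a non-zero element of $\ker\varphi$ of the least degree $e$ in $Z_i$, and lift it to $h_i\in Q\cap F_i$. Then $e\geq1$, and $\varphi$ is injective on the elements of degree less than $e$. By Lemma \ref{le:derivative}, $\partial_ih_i\neq0$ in $(F/Q)^{\otimes2}$. It remains to show that $h_i\in P$.

Expand $f$ in the unknown $Z_i$ as in (\ref{eq:taylor}). Let $\mu$ be the least integer such that $f^{[\mu]}\neq0$ in $(F/Q)^{\otimes(\mu+1)}$. It exists by Lemma \ref{le:derivative} applied to $\bar f$, and $\mu\geq1$ because $f\in Q$. By Lemma \ref{le:large} we can fix $m$ such that, for almost all $n$, the values at $z^{(n)}$ of
$$\partial_1h_1,\ \ldots,\ \partial_ih_i,\ f^{[\mu]}$$
are non-zero in the corresponding tensor powers of $R/T_m$. We use the representation $\tau$ with this $m$.

\medskip
{\em Step 2. An exact solution of $Q$.}
The Jacobian of $h_1,\ldots,h_i$ is a triangular matrix of operators with invertible diagonal. So Lemma \ref{le:implicit} applies with $s=t=i$. It gives a solution $\mathbf z^{(n)}\in\T^i$ of $h_1=\cdots=h_i=0$ with the same diagonal as $\tau(z^{(n)})$. Since $h_1,\ldots,h_{i-1}\in P$, uniqueness for the first $i-1$ equations shows that the first $i-1$ components of $\mathbf z^{(n)}$ and $\tau(z^{(n)})$ coincide for almost all $n$.

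We claim that
\begin{equation}\label{eq:exact}
q\in Q\cap F_i\quad\Longrightarrow\quad q(\mathbf z^{(n)})=0\ \text{ for almost all }n.
\end{equation}
Fix $a\leq b$. For almost all $n$ the values of $q,h_1,\ldots,h_i$ at $z^{(n)}$ lie in $T_{(b-a+1)m}$. By Lemma \ref{le:tau} their images under $\tau$ vanish on $[a,b]$. By uniqueness on this window, $\mathbf z^{(n)}$ and $\tau(z^{(n)})$ agree there. Hence $q(\mathbf z^{(n)})_{ab}=0$. Now part 2) of Lemma \ref{le:implicit} with $\Sigma=\{q\}$ gives (\ref{eq:exact}).

\medskip
{\em Step 3. The element $h_i$ lies in $P$.}
Suppose not. For $\nu<\mu$ the tensor $f^{[\nu]}$ is a finite sum of pure tensors, each with a factor in $Q\cap F_i$. By (\ref{eq:exact}) we can therefore fix an index $n$ for which the conclusions above hold and also
$$f(z^{(n)})=0,\qquad 0\neq h_i(z^{(n)})\in T_m,\qquad f^{[\nu]}(\mathbf z^{(n)})=0\quad(\nu<\mu).$$
Put $u=h_i(z^{(n)})$, and let $j$ be the least integer with $\tau(u)_{0j}\neq0$. Then $j\geq1$. Let
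$$\mathbf v=\tau(z^{(n)}_i)-\mathbf z^{(n)}_i .$$
By uniqueness on windows, $\mathbf v_{ab}=0$ for $b-a<j$. Comparing (\ref{eq:recursion}) for the two tuples, we get
$$(\partial_ih_i)(z^{(n)})_{a,a+j}\,(\mathbf v_{a,a+j})=\tau(u)_{a,a+j}.$$
The operator on the left is invertible and does not involve $\eta$. So $\mathbf v_{a,a+j}$ is a polynomial in $\eta^a,\ldots,\eta^{a+j-1}$ alone, and by Lemma \ref{le:span} its coefficients span $M_m(L)$.

Taylor's formula in $\T$ gives
$$0=\tau\big(f(z^{(n)})\big)=\sum_{\nu\geq\mu}f^{[\nu]}(\mathbf z^{(n)})[\mathbf v,\ldots,\mathbf v].$$
Consider the entry at $(0,\mu j)$. The terms with $\nu>\mu$ do not contribute to it. In the term with $\nu=\mu$ only the diagonal entries of the coefficients contribute. Writing $f^{[\mu]}(z^{(n)})=\sum c_0\otimes\cdots\otimes c_\mu$, we obtain
$$\sum c_0(\xi^0)\,\mathbf v_{0,j}\,c_1(\xi^j)\,\mathbf v_{j,2j}\cdots\mathbf v_{(\mu-1)j,\mu j}\,c_\mu(\xi^{\mu j})=0.$$
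The $\mu$ entries of $\mathbf v$ in this formula depend on pairwise disjoint sets of the variables $\eta$, and the coefficients of each span $M_m(L)$. Comparing coefficients, we conclude that
$$\sum c_0(\xi^0)\,v_1\,c_1(\xi^j)\cdots v_\mu\,c_\mu(\xi^{\mu j})=0\qquad\text{for all }v_1,\ldots,v_\mu\in M_m(L).$$
Taking matrix units for $v_1,\ldots,v_\mu$, we get $\sum c_0(\xi^0)\otimes\cdots\otimes c_\mu(\xi^{\mu j})=0$. By (\ref{eq:disjoint}) this contradicts the choice of $m$.

\medskip
Thus $h_i\in P$. By uniqueness, $\mathbf z^{(n)}=\tau(z^{(n)})$ for almost all $n$. Since $\tau$ is injective, (\ref{eq:exact}) shows that $Q\cap F_i\subseteq P$. This completes the induction.
\end{proof}

\begin{theorem}\label{th:size}
For all $k,d,e\in\N$ there is $m$ with the following property. If $z\in\Omega_{k,d}$, the polynomial $g\in K\langle X,Z_1,\ldots,Z_k\rangle$ has degree at most $e$, and $g(z)\in T_m$, then $g(z)=0$.

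In particular, for every non-zero equation in one unknown there is $m$ such that distinct roots in $R$ have distinct values on generic $m\times m$ matrices.
\end{theorem}
\begin{proof}
Otherwise there are $z^{(n)}\in\Omega_{k,d}$ and polynomials $g^{(n)}$ of degree at most $e$ with $0\neq g^{(n)}(z^{(n)})\in T_n$. They define an element of $Q\setminus P$, contrary to Proposition \ref{pr:key}. For the last assertion take a pair of roots and $g=Z_1-Z_2$.
\end{proof}

\section{Finite subsystems}

Let $Z=(Z_1,\ldots,Z_k)$ and $W=(W_1,\ldots,W_l)$, where $k$ or $l$ may be zero. We can now prove the main result.

\begin{theorem}\label{th:main}
Let $K$ be any field, and let $S\subseteq K\langle X,Z,W\rangle$ be any set of equations of total degree at most one in $W$. Then for every $d$ there is a finite subset of $S$ which has the same solutions as $S$ in $\Omega_{k,d}\times R^l$.
\end{theorem}

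No bound is imposed on the degrees of the equations in $X$ and $Z$.

\begin{proof}
Suppose not. Then we can choose inductively $f_1,f_2,\ldots\in S$ and tuples $y^{(n)}=(z^{(n)},w^{(n)})\in\Omega_{k,d}\times R^l$ such that $y^{(n)}$ satisfies $f_1,\ldots,f_n$ but not $f_{n+1}$. Replace $S$ by $\{f_1,f_2,\ldots\}$. Each equation of $S$ now holds at $y^{(n)}$ for almost all $n$. We show that almost all $y^{(n)}$ satisfy the whole of $S$, which is a contradiction.

Let $h_1,\ldots,h_k$ be given by Proposition \ref{pr:key} for the sequence $z^{(n)}$. Write each $f\in S$ as
$$f=f(Z,0)+f^{\rm lin},\qquad f^{\rm lin}=\sum_{i=1}^lc_{f,i}[W_i],\qquad c_{f,i}\in K\langle X,Z\rangle^{\otimes2}.$$

\medskip
{\em Step 1. A subsystem of maximal rank.}
Take a finite set $S'\subseteq S$ and a size $m$. By Lemma \ref{le:division} the operator
$$\big(c_{f,i}(z^{(n)})_{01}\big)_{f\in S',\ 1\leq i\leq l}$$
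has rank $rm^2$ for an integer $r$ with $0\leq r\leq l$. This integer takes one value $r(S',m)$ for almost all $n$. From now on let $r$ be the maximum of all the numbers $r(S',m)$.

Substituting zeros or other variables for the entries of the generic matrices cannot increase the rank. Substituting block diagonal matrices, we see that $r(S',em)\geq r(S',m)$ for all $e\geq1$. So the maximum is attained for arbitrarily large $m$.

The same remark gives a bound for rectangular matrices. Let $\sigma_1,\sigma_2$ be $X$-tuples of square matrices of sizes $m_1,m_2$ whose entries are zeros or variables. Let $R$ act on $m_1\times m_2$ matrices through $\sigma_1$ on the left and through $\sigma_2$ on the right. Then for every finite $S'\subseteq S$ and almost all $n$,
\begin{equation}\label{eq:rank}
\operatorname{rank}\big(f^{\rm lin}(z^{(n)},\cdot\,)\big)_{f\in S'}\leq rm_1m_2 .
\end{equation}
Indeed, the direct sum of $m_2$ copies of $\sigma_1$ and the direct sum of $m_1$ copies of $\sigma_2$ are specializations of generic matrices of size $m_1m_2$. Passing to these sums multiplies the rank by $m_1m_2$, and the result is at most $r(m_1m_2)^2$.

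Fix $m$ at which the maximum $r$ is attained. By Lemma \ref{le:large} we may take it so large that the operators $(\partial_ih_i)(z^{(n)})_{01}$ are invertible for almost all $n$. By Lemma \ref{le:division}, after renumbering $W$, there are $g_1,\ldots,g_r\in S$ such that $\big(c_{g_i,i'}(z^{(n)})_{01}\big)_{i,i'\leq r}$ is invertible for almost all $n$.

Apply Lemma \ref{le:implicit} to $h_1,\ldots,h_k,g_1,\ldots,g_r$, solving for $Z,W_1,\ldots,W_r$. The Jacobian is block triangular with invertible diagonal. By uniqueness the general solution has the form
$$\mathbf y^{(n)}=\big(\tau(z^{(n)}),\,\mathbf w^{(n)}(\theta)\big),$$
and $\mathbf w^{(n)}(\theta)$ is affine in $\theta$ because the $g_i$ are affine in $W$. For almost all $n$ the tuple $\tau(y^{(n)})$ is also a solution. So $\tau(w^{(n)})=\mathbf w^{(n)}(\theta_n)$ for a suitable specialization $\theta_n$ of $\theta$ in $L[\eta]$.

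\medskip
{\em Step 2. The remaining equations.}
Fix $f\in S$ and $a\leq b$. We show that $f(\mathbf y^{(n)})_{ab}=0$ for almost all $n$. This entry is affine in $\theta$, and it vanishes at $\theta_n$ for almost all $n$. It involves only the finitely many variables $\theta$ situated in the window $[a,b]$. So it suffices to prove that the coefficient of each of them vanishes.

We work in the ring of block upper triangular matrices on $[a,b]$, over the field $L(\eta)$. Take one such variable, situated in the block $(a',b')$, where $a\leq a'<b'\leq b$. Let $\mathbf u=(\mathbf u_1,\ldots,\mathbf u_l)$ be its coefficient in $\mathbf w^{(n)}(\theta)$. This tuple has zero diagonal and is annihilated by the linear parts of $g_1,\ldots,g_r$. By (\ref{eq:recursion}) it is determined by these conditions and by $\mathbf u_{r+1},\ldots,\mathbf u_l$, which are supported in the block $(a',b')$.

Let $M$ be the ideal of matrices supported in the block rows $a,\ldots,a'$ and the block columns $b',\ldots,b$. On $M$ the algebra $R$ acts on the left through the restriction of $\tau$ to $[a,a']$, and on the right through its restriction to $[b',b]$. By (\ref{eq:recursion}), the linear parts of $g_1,\ldots,g_r$ in the unknowns $W_1,\ldots,W_r$ define a triangular operator $M^r\to M^r$ with invertible diagonal. This has two consequences. First, $\mathbf u\in M^l$. Second, the operator
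$$(g_1^{\rm lin},\ldots,g_r^{\rm lin}):M^l\longrightarrow M^r$$
has rank $r\dim M$. By (\ref{eq:rank}), adding the component $f^{\rm lin}$ does not increase the rank, for almost all $n$. So $f^{\rm lin}$ vanishes on the kernel of this operator, and in particular at $\mathbf u$. Its value at $\mathbf u$ is the coefficient of our variable in $f(\mathbf y^{(n)})$, so this coefficient is zero.

\medskip
By part 2) of Lemma \ref{le:implicit} with $\Sigma=S$, for almost all $n$ we have $f(\mathbf y^{(n)})=0$ for all $f\in S$. Specializing $\theta$ to $\theta_n$, we get $\tau(f(y^{(n)}))=0$. Hence $f(y^{(n)})=0$ for all $f\in S$, which is the required contradiction.
\end{proof}

\begin{cor}\label{co:main}
Let $K$ be any field, and let $A$ be a free associative $K$-algebra or the group algebra over $K$ of a free group, of any rank. Then each of the following systems with coefficients in $A$ is equivalent over $A$ to a finite subsystem:
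\begin{itemize}
\item[1)] any system in one unknown;
\item[2)] any linear system in finitely many unknowns, with coefficients on both sides;
\item[3)] any system in unknowns $Z_1,\ldots,Z_k,W_1,\ldots,W_l$ which has degree at most one in $W$ and contains, for each $i$, a non-zero equation in $Z_i$ alone.
\end{itemize}
\end{cor}
\begin{proof}
A system in one unknown either consists of zero equations or falls under 3). Part 2) is the case $k=0$. So it suffices to prove 3).

A failure would be witnessed by countably many equations and tuples. So we may assume that the rank is at most countable. Then $A$ embeds in the corresponding algebra of rank two, and non-zero equations remain non-zero. So we may assume that the rank is two. For $A=\MA_K(X)$ all solutions lie in $\Omega_{k,d}\times R^l$ for some $d$. We add the $k$ given equations to the finite subsystem provided by Theorem \ref{th:main}.

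The group algebra embeds in $R$ by the Magnus map, which sends the two generators to $1+x_1$ and $1+x_2$. Replace their inverses in the equations by two new unknowns $U_1,U_2$, and add the equations $(1+x_i)U_i=1$. Place $U_1,U_2$ before $Z_1,\ldots,Z_k$. Then all solutions lie in $\Omega_{k+2,d}\times R^l$ for some $d$, and Theorem \ref{th:main} applies again.
\end{proof}

Since $A$ is a domain, finite unions of algebraic subsets of $A$ are algebraic. By 1) these sets are the closed sets of a Noetherian topology. So every algebraic subset of $A$ is a finite union of irreducible ones.

\section{Rings elementarily equivalent to a free algebra}

In this section $K$ is infinite and $X=\{x_1,\ldots,x_r\}$ with $r\geq2$. We write $\MA=\MA_K(X)$, and $\MA^0_K(X)$ denotes the free algebra without unity. The centralizer of an element $t$ is denoted by $C(t)$. The notation $HF(K)\equiv HF(K_1)$ means that the two fields have the same weak second order theory. We use the following results.

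\begin{theorem}[{\cite[Sections 8 and 9]{KM}}]\label{th:KM}
The following hold.
\begin{itemize}
\item[1)] If $B\equiv\MA$ has a Noetherian proper centralizer, then $B\simeq\MA_{K_1}(X)$, where $K_1$ is the center of $B$ and $HF(K_1)\equiv HF(K)$.
\item[2)] If $B\equiv\MA^0_K(X)$, then $B$ is an algebra over a field $K_1$ such that the algebra $K_1\oplus B$ obtained by adjoining a unity is elementarily equivalent to $\MA$.
\item[3)] If $HF(K_1)\equiv HF(K)$, then $\MA^0_{K_1}(X)\equiv\MA^0_K(X)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:classification}
Let $B$ be a ring elementarily equivalent to $\MA$, and let the field $K_1$ be its center. Then the following are equivalent:
\begin{itemize}
\item[1)] $B\simeq\MA_{K_1}(X)$ and $HF(K_1)\equiv HF(K)$;
\item[2)] $B$ is a finitely generated $K_1$-algebra;
\item[3)] $B=K_1\oplus I$ for an ideal $I$ with $\bigcap_nI^n=0$.
\end{itemize}
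\end{theorem}
\begin{proof}
Clearly 1) implies 2) and 3). For the converses it suffices, by Theorem \ref{th:KM}, to find a Noetherian proper centralizer in $B$.

Assume 2). In $\MA$ put
$$J=\{x_1a-ax_1\mid a\in\MA\}+x_2\MA+\cdots+x_r\MA .$$
Modulo the first summand, an initial letter $x_1$ of a word can be moved to the end. So $J$ contains every word which is not a power of $x_1$, and it is the two-sided ideal generated by $x_2,\ldots,x_r$. Hence $\MA=C(x_1)\oplus J$.

One first-order sentence says that there are elements $x_1,\ldots,x_r$ such that $C(x_1)$ is proper and commutative, and the set $J$ is an ideal complementary to it. Choose such elements in $B$. Then $C(x_1)\simeq B/J$ is a finitely generated commutative $K_1$-algebra, so it is Noetherian.

Assume 3). We show that the definable set of powers of a suitable element contains only the ordinary powers; compare the description of non-standard polynomials in \cite{MN}. The formula for degrees below is the one used in \cite{KM}, following Bauval \cite{Bauval}. In all formulas $K$ stands for the center.

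Call $t$ a {\em parameter} if it is not central and $C(t)=K+tC(t)$. Every proper centralizer in $\MA$ is a polynomial ring in one variable \cite{Bergman}. So in $\MA$ the parameters are the non-central $t$ with $C(t)=K[t]$. For $g\in C(t)$ and $\alpha,\beta\in K$ write $g(\alpha)=\beta$ for the formula $g-\beta\in(t-\alpha)C(t)$. Consider two further formulas:
\begin{itemize}
\item $Pow(t,p)$ says that $p\in C(t)$, $p(1)=1$, and every divisor of $p$ in $C(t)$ lies in $K$ or in $tC(t)$;
\item $Deg(t,g,p)$ says that $g,p\in C(t)$ and there is $g^*\in C(t)$ with $g^*(\alpha)=p(\alpha)g(\alpha^{-1})$ for all non-zero $\alpha\in K$.
\end{itemize}
For a parameter $t\in\MA$ the first formula defines $\{t^n\mid n\geq0\}$. Since $K$ is infinite, $Deg(t,g,t^n)$ holds if and only if $\deg g\leq n$. Therefore the following sentences hold in $\MA$, and hence in $B$. Parameters exist, a parameter plus a scalar is a parameter, and for every parameter $t$:
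\begin{itemize}
\item[a)] for every $g\in C(t)$ there is $p$ with $Pow(t,p)$ and $Deg(t,g,p)$;
\item[b)] if $Pow(t,p)$, then $p\neq0$, and either $p=1$ or $p=tp'$ with $Pow(t,p')$;
\item[c)] if $Deg(t,g,t^n)$, then $g\in K+Kt+\cdots+Kt^n$ (one sentence for each $n$).
\end{itemize}
Take a parameter $t\in B$. After subtracting a scalar we have $t\in I$. If some $p$ with $Pow(t,p)$ were not of the form $t^n$, then repeated use of b) would give $0\neq p\in\bigcap_nI^n$. So a) and c) imply that $C(t)=K_1[t]$, which is Noetherian.
\end{proof}

Para-free algebras are residually nilpotent by definition. So the next statement solves Problem 3 of \cite{KM} over infinite fields.

\begin{cor}\label{co:parafree}
A residually nilpotent ring $B$ is elementarily equivalent to $\MA^0_K(X)$ if and only if $B\simeq\MA^0_{K_1}(X)$ for a field $K_1$ with $HF(K_1)\equiv HF(K)$.
\end{cor}
\begin{proof}
Let $B\equiv\MA^0_K(X)$, and take $K_1$ as in part 2) of Theorem \ref{th:KM}. The ring $B$ has no non-zero central elements, so $K_1$ is the center of $K_1\oplus B$. By Theorem \ref{th:classification}, $K_1\oplus B\simeq\MA_{K_1}(X)$ and $HF(K_1)\equiv HF(K)$. Subtracting scalars from the elements of a free basis, we get a free basis contained in $B$. The ideal it generates is contained in $B$, and both have codimension one. Hence $B\simeq\MA^0_{K_1}(X)$. The converse is part 3) of Theorem \ref{th:KM}.
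\end{proof}

\section{Some open problems}\label{se:open}

Proposition \ref{pr:key} fails for arbitrary sequences of tuples. For instance, the equation $Z_1Z_2=Z_2Z_1$ has non-zero solutions in every ideal $T_n$. Along such a sequence the Jacobian of a non-linear system may be degenerate on matrices of every fixed size, and then Lemma \ref{le:implicit} does not apply. The unknowns $W$ in Theorem \ref{th:main} may behave in this way, but they do not enter the Jacobian blocks that we invert. The first case of the general problem that our method does not cover is the following.

\begin{problem}
Let $K$ be an arbitrary field, for example a finite one. Is every system in two unknowns over $\MA_K(X)$ equivalent to a finite subsystem?
\end{problem}

Our proof of Theorem \ref{th:size} gives no bound on the size of the matrices.

\begin{problem}
Can the number $m$ in Theorem \ref{th:size} be bounded by a computable function of $|X|$, $k$, $d$ and $e$?
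\end{problem}

\end{document}
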